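# A Poincaré–Birkhoff theorem for Liouville domains with non-zero symplectic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno and van Koert found interior periodic points of arbitrarily large period for Hamiltonian twist maps of a Liouville domain $W$. They assumed that $SH(W)$ is infinite dimensional, that $c_1$ vanishes on $\pi_2(W)$, and that the Reeb flow is strongly index-definite. We assume only $SH(W)\neq0$, replace the index hypothesis by a much weaker condition on boundary rotation numbers, and obtain every sufficiently large prime as a period. For autonomous twist maps, and for twist maps with a single boundary rotation number, nothing is required of $c_1$ or of the Reeb flow. We also strengthen the theorem of Limoge and Moreno on infinitely twisting maps.

## 1. Introduction

### 1.1 Setting

Let $(W^{2n},\lambda)$ be a connected Liouville domain with boundary $B$, contact form $\alpha=\lambda|_B$, Reeb field $R$ and completion $\widehat W$. The complement of the skeleton $\mathrm{Sk}$ in $\widehat W$ is $(0,\infty)\times B$, where $\lambda=r\alpha$. Put $W_s=\widehat W\setminus\{r>s\}$.

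We use the convention $\iota_{X_H}d\lambda=-dH$. Thus $\lambda(X_H)=r\partial_rH$, and the Hamiltonian flow of $r$ is the Reeb flow $\psi^t$. The set $\operatorname{Spec}(\alpha)$ of periods of closed Reeb orbits is closed and nowhere dense. Coefficients are in $\mathbb Z/2$.

Following [MvK], $\tau=\phi_H^1$ is a **Hamiltonian twist map** if $H\colon[0,1]\times W\to\mathbb R$ is $C^2$ and
$$X_{H_t}|_B=h_tR\qquad\text{with }h_t>0 .$$
Then $H_t|_B$ is locally constant. If $B$ is connected, we can arrange $H|_B=0$ by subtracting a function of $t$.

We say that $\tau$ **has all large prime periods** if, for every sufficiently large prime $p$, it has an interior periodic point of minimal period $p$ whose Hamiltonian loop is contractible.

### 1.2 Previous results

**Moreno–van Koert** [MvK, Theorem A] proved that a Hamiltonian twist map with isolated fixed points has interior periodic points of arbitrarily large minimal period, under these assumptions:

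- $\dim SH(W)=\infty$.
- If $n\ge2$, then $c_1|_{\pi_2(W)}=0$ and the Reeb flow is *strongly index-definite*. This means that $\ker\alpha$ has a global symplectic trivialization in which every Reeb arc of length $T$ has $|\mu_{RS}|\ge aT-b$, with $a>0$.

They suggest, without giving proofs, that $SH(W)\ne0$ suffices if index-definiteness is kept, and that a large twist can replace it on cotangent bundles.

**Limoge–Moreno** [LM] removed index-definiteness for infinitely twisting maps. There $H$ is continuous on $W$ and $C^1$ in the interior, and $\alpha(X_{H_t})\to+\infty$ at $B$. They assume finitely many fixed points, $c_1(W)=0$ if $n\geq2$, and that $SH(W)$ is non-zero in infinitely many degrees. Their theorem does not apply to Hamiltonians that are smooth up to $B$.

These are the strongest results I know in this setting. Hein [He] proved a related theorem for Hamiltonians on cotangent bundles that are quadratic at infinity.

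### 1.3 New results

Let $\Delta\colon\widetilde{Sp}(2n)\to\mathbb R$ be the mean index. It is a continuous homogeneous quasimorphism [SZ, BG]. Let $D=D(n)$ be its defect.

Let $\mathcal P_T$ be the set of closed Reeb orbits $\gamma$, multiple covers included, such that:

- $\gamma$ has period at least $T$ and is contractible in $W$;
- if $c_1|_{\pi_2(W)}=0$, then $|\Delta(\gamma)|\le 2n+2D$ with respect to a capping disc.

A twist map satisfies $\tau^k(x)=\psi^{S_k(x)}(x)$ on $B$, where
$$S_1(x)=\int_0^1h_t(\phi^t_Hx)\,dt,\qquad S_k=\sum_{i=0}^{k-1}S_1\circ\tau^i .$$
So $\tau$ restricts to a circle diffeomorphism on each closed Reeb orbit $\gamma$. Its translation number $\rho(\gamma)=\lim S_k(x)/k$, for $x\in\gamma$, is the **speed** of $\gamma$.

When $SH(W)\neq0$, Section 2 defines an asymptotic spectral invariant $\zeta(H)$ satisfying
$$-\int_0^1\max_{\mathrm{Sk}}H_t\,dt\ \le\ \zeta(H)\ \le\ -\int_0^1\min_WH_t\,dt. \tag{1}$$

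**Theorem 1.** *Let $SH(W)\neq0$, and let $\tau=\phi^1_H$ be a Hamiltonian twist map with finitely many interior fixed points. Then $\tau$ has all large prime periods in each of the following cases. In (b)–(d) we assume $H|_B=0$.*

*(a) $\mathcal P_T=\emptyset$ for some $T$.*

*(b) For some $T$, all orbits in $\mathcal P_T$ have the same speed. This holds for any Reeb flow if $S_k/k$ converges to a constant, for example if each $h_t$ is constant on $B$.*

*(c) For some $T$, $\zeta(H)$ does not lie in $[\inf_{\mathcal P_T}\rho,\ \sup_{\mathcal P_T}\rho)$. By (1), this holds for any Reeb flow if*
$$\int_0^1\min_Bh_t\,dt>-\int_0^1\min_WH_t\,dt\qquad\text{or}\qquad\int_0^1\max_Bh_t\,dt\le-\int_0^1\max_{\mathrm{Sk}}H_t\,dt .$$

*(d) $H$ is autonomous.*

Case (a) alone contains the theorem of [MvK]. If $n=1$ and $W$ is not a disc, no Reeb orbit is contractible. If $n\ge2$, strong index-definiteness makes $\mathcal P_T$ empty for large $T$. Here, as in the proof in [MvK], their trivialization is understood to compute the grading of $SH(W)$, so it agrees with capping discs.

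The hypothesis $SH(W)\ne0$ cannot be dropped. An irrational rotation of the round ball satisfies (a), (b) and (d), and has one periodic point.

**Example.** Every fibrewise star-shaped domain in $T^*M$, with $M$ closed, has $SH\ne0$ [Vi]. So (b)–(d) apply with no condition on $M$ or on the Reeb flow, whereas [MvK, Theorem B] requires simple connectivity and strong index-positivity. For instance, they apply to a dumbbell metric on $S^2$, which is not index-definite because its neck has mean index zero.

The twist condition can also be replaced by a condition that is $C^2$-open among Hamiltonians whose flow preserves $B$.

**Theorem 2.** *Let $SH(W)\ne0$ and $c_1|_{\pi_2(W)}=0$. Fix a symplectic trivialization of $TW|_B$ that extends over capping discs in $W$ of loops in $B$. Let $H$ be $C^2$, with $X_{H_t}$ tangent to $B$, and let $\phi^1_H$ have finitely many interior fixed points. Suppose that:*

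- *the mean indices of Reeb arcs are bounded below;*
- *for some $k$, every time-$k$ arc in $B$ of the iterated Hamiltonian isotopy has mean index greater than $D$.*

*Then $\phi_H^1$ has all large prime periods.*

The last theorem needs no regularity at the boundary.

**Theorem 3.** *Let $SH(W)\neq0$, and let $(\Omega,r_\infty)$ be $(\operatorname{int}W,1)$ or $(\widehat W,\infty)$. Let $H$ be a $C^1$ Hamiltonian on $\Omega$, bounded below, whose trajectories are unique and defined for all $t\in[0,1]$. Suppose that*
$$\liminf_{r\to r_\infty}\ \inf_t\big(\lambda(X_{H_t})-H_t\big)\ >\ -\int_0^1\inf_\Omega H_t\,dt. \tag{2}$$
*If $\phi^1_H$ has finitely many fixed points, then it has all large prime periods in $\Omega$.*

In the setting of [LM] the left side of (2) is $+\infty$, so Theorem 3 contains their periodic point theorem. It removes the Chern class assumption, weakens the homological assumption to $SH(W)\ne0$, allows a finite twist, and does not require the map to extend to $B$.

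**What remains open.** I do not prove that $SH(W)\neq0$ suffices for every twist map. By Theorem 1, a counterexample with $H|_B=0$ must be non-autonomous and must satisfy $\inf_{\mathcal P_T}\rho\le\zeta(H)<\sup_{\mathcal P_T}\rho$ for every $T$.

### 1.4 Method

If a large prime $p$ is not a period, the spectral invariant of $\tau^p$ either comes from the boundary or equals its homogenization. We exclude the second possibility by a strict inequality.

Ginzburg and Gürel [GG] proved such an inequality on closed rational manifolds, using local Floer homology and excluding symplectically degenerate maxima. Here it follows from a standard group identity, the one that makes stable conjugation-invariant norms Lipschitz (Lemma 4). No degenerate case has to be excluded. A second version (Proposition 11) allows arbitrary fixed points on $B$.

We apply this to two extensions of $H$: by a steep wall, and by zero. Spectral invariants of non-compactly supported Hamiltonians were used on the disc by Bramham and Pirnapasov [BP].

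## 2. Spectral invariants

From now on $SH(W)\ne0$. Hamiltonians may have finitely many jumps in $t\in[0,1]$, and $C^k$ refers to the space variable. Let $\mathcal H$ be the space of continuous Hamiltonians on $\widehat W$ that depend only on $t$ outside a compact set.

The concatenation $K*L$ runs $L$ and then $K$, and $K^{*m}$ is the $m$-fold concatenation. The action of the trajectory starting at $x$ is
$$\mathcal A_K(x)=\int_0^1\big(\lambda(X_{K_t})-K_t\big)(\phi_K^tx)\,dt .$$

### 2.1 Standard properties

Let $c(K)$ be the spectral invariant of the unit, defined using non-degenerate perturbations with small positive slope at infinity. Frauenfelder and Schlenk [FS] constructed it following Schwarz [Sc]. For smooth compactly supported Hamiltonians it has these standard properties.

- **(S1)** $c(0)=0$, and $c(K)-c(L)\le\int_0^1\max(L_t-K_t)\,dt$.
- **(S2)** $c(K*L)\le c(K)+c(L)$.
- **(S3)** $c(K)$ depends only on the conjugacy class of $\phi^1_K$ in $\mathrm{Ham}_c(\widehat W)$.
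- **(S4)** $c(K)$ is the action of a contractible 1-periodic orbit. If $c_1|_{\pi_2(W)}=0$, this orbit can be chosen with $|\Delta|\le2n$. We call such an orbit a *carrier*.
- **(S5)** If $K$ is supported in a compact set displaced by $\phi^1_L$, then $c(K)$ is at most twice the Hofer norm of $L$.

The index bound in (S4) holds because the unit has Conley–Zehnder degree $\pm n$ and $|\Delta-\mu_{CZ}|\le n$.

Extend $c$ to $\mathcal H$ by continuity and the rule $c(K+k(t))=c(K)-\int_0^1k\,dt$. Then (S1) and (S2) persist. By smoothing and Arzelà–Ascoli, (S4) persists for $C^2$ Hamiltonians. Without the index bound, it also holds for $C^1$ Hamiltonians, where an orbit means a solution of Hamilton's equation.

Identities obtained from (S3) also pass to $\mathcal H$ by approximation. In particular, $c$ is invariant under time reparametrization. If $G$ is smooth and autonomous, a block $G*K$ in a concatenation may be replaced by
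$$(G\#K)_t=G+K_t\circ\phi_G^{-t}.$$

A finite set can be displaced with arbitrarily small Hofer norm. So by (S5), for each $e>0$ it has a neighbourhood such that $c\le e$ for all Hamiltonians supported there. We call such a neighbourhood **$e$-small**.

**Lemma 4.** *Let $K\in\mathcal H$ and $G\in C_c^\infty(\widehat W)$. For every $m\ge1$,*
$$c\big((mG)*K^{*m}\big)\le m\,c(G*K). \tag{3}$$
*If $G$ is supported in an $e$-small set, then*
$$c(K^{*m})\le e+m\,c(G*K). \tag{4}$$

*Proof.* We may assume that $K$ is smooth and compactly supported. Put $g=\phi^1_G$ and $\phi=\phi^1_K$. Then
$$g^m\phi^m=\big(g^{m-1}(g\phi)g^{-(m-1)}\big)\cdots\big(g(g\phi)g^{-1}\big)\,(g\phi)$$
is a product of $m$ conjugates of $g\phi$. So (S2) and (S3) give (3). They also give
$$c(K^{*m})\le c(-mG)+c\big((mG)*K^{*m}\big),$$
and (4) follows. ∎

The assumption $SH(W)\ne0$ enters only through the next lemma, which is known (compare [BK, Ma]).

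**Lemma 5.** *For $K\in\mathcal H$ and $s>0$, we have $c(K)\ge-\int_0^1\max_{W_s}K_t\,dt$.*

*Proof.* After approximating and adding a function of $t$, it suffices to show $c(K)\ge0$ when $K$ is smooth and $K\le0$ on $W_s$. Fix $\eta>0$, and let $K'$ be a sufficiently small non-degenerate perturbation used to compute $c(K)$.

Choose $L\ge K'$ that is $C^2$-close to the constant $\eta$ on $W_s$, and outside $W_s$ is a small perturbation of a steep convex function of $r$, linear at infinity. All 1-periodic orbits of $L$ have action at least $-2\eta$.

The continuation map $CF(K')\to CF(L)$ does not increase action, and it preserves the unit. The unit of $HF(L)$ is non-zero, since it maps to the unit of the non-zero ring $SH(W)$. Hence $c(K')\ge-2\eta$. Let $K'\to K$ and $\eta\to0$. ∎

### 2.2 Walls

For a continuous Hamiltonian $H$ defined at least on $W_s$, put
$$c_s(H)=\inf\{c(K):K\in\mathcal H,\ K=H\text{ on }W_s\}.$$
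This is non-decreasing in $s$ and subadditive under concatenation. By Lemma 5 and (S1),
$$-\int_0^1\max_{W_s}H_t\,dt\le c_s(H)\le-\int_0^1\min_{W_s}H_t\,dt. \tag{5}$$

For $H$ on $W$ and $K\in\mathcal H$, define
$$\zeta(H)=\lim_{k\to\infty}\frac{c_1(H^{*k})}{k},\qquad \hat c(K)=\lim_{k\to\infty}\frac{c(K^{*k})}{k}.$$
By subadditivity both limits exist and equal the corresponding infima. Inequality (1) follows from (5) and $c_1\ge c_s$, letting $s\to0$.

If $H|_B=0$, we also regard $H$ as an element of $\mathcal H$ by extending it by zero. Then $\zeta(H)\le\hat c(H)$.

A **sequence of walls at $s$** is a sequence of smooth non-decreasing functions $w_j(r)$ with the following properties.

- $w_j=0$ on $W_s$, and $w_j$ is convex on $[s,s+1/j]$.
- $w_j$ has constant slope $b_j\notin\operatorname{Spec}(\alpha)$ on $[s+1/j,R_j]$, where $b_j,R_j\to\infty$.
- $w_j$ is concave on $[R_j,R_j+1]$ and constant afterwards.
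- All 1-periodic orbits of $w_j$ in $\{r\ge R_j\}$ have action at most $-j$.

The last property holds once $R_j$ is large. Indeed, let $b_j'$ be the largest element of $\{0\}\cup\operatorname{Spec}(\alpha)$ below $b_j$. The orbits in question have action
$$rw_j'-w_j\le(R_j+1)b_j'-b_j(R_j-s-1),$$
which tends to $-\infty$ with $R_j$. Convexity also gives
$$rw_j'-w_j\ge s\,w_j'\ge0\qquad\text{for }r\le R_j. \tag{6}$$

**Lemma 6.** *Let $E_j\in\mathcal H$ be uniformly bounded and equal to $H$ on $W_s$. Suppose that $E_{j,t}(r,y)\to H_t(s,y)$ as $r\downarrow s$, uniformly in $j$, $t$ and $y\in B$. Then $c(w_j+E_j)\to c_s(H)$.*

*Proof.* By definition $c(w_j+E_j)\ge c_s(H)$. Let $K\in\mathcal H$ equal $H$ on $W_s$, and let $\eta>0$. There is $\delta>0$ such that $E_j\ge K-\eta$ on $W_{s+\delta}$ for all $j$. Outside $W_{s+\delta}$, $w_j\to\infty$ uniformly. So for large $j$ we have $w_j+E_j\ge K-\eta$ everywhere, and $c(w_j+E_j)\le c(K)+\eta$. ∎

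### 2.3 Interior orbits

**Lemma 7.** *Let $H$ generate an isotopy of $\Omega=\operatorname{int}W$ or $\widehat W$, with a finite set $Z$ of contractible fixed points. Let $G\in C_c^\infty(\Omega)$ equal a constant $\kappa$ near $Z$. For small $|\varepsilon|$, the contractible 1-periodic orbits of $\varepsilon G*H$ in $\Omega$ are those of $H$, with actions lowered by $\varepsilon\kappa$.*

*Proof.* Suppose that $\phi_G^{\varepsilon_i}\phi^1_H$ had contractible fixed points in $\operatorname{supp}dG$ for some $\varepsilon_i\to0$. They would accumulate at a point of $Z\cap\operatorname{supp}dG$, which is empty. Points outside $\operatorname{supp}dG$ are stationary for $G$, and the claim follows. ∎

Call a prime $p$ **missing** if $\tau$ has no contractible interior periodic point of minimal period $p$. Let $\Sigma$ be the finite set of actions of all interior fixed points of $\tau$.

If $p$ is missing, every contractible interior fixed point of $\tau^p$ is fixed by $\tau$. There are then finitely many of them, and their actions lie in $p\Sigma$. Since $\Sigma$ is finite, we also have:

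> $(*)$ If $a_t/t\to a$ as $t\to\infty$, then for all large $t$, $a_t\in t\Sigma$ implies $a_t=ta$.

## 3. Contributions from the boundary

In this section $H$ is $C^2$ on $W$ and $X_{H_t}$ is tangent to $B$. Statements about indices are to be ignored if $c_1|_{\pi_2(W)}\ne0$.

The mean index vanishes on paths of matrices whose eigenvalues are all real and positive [SZ]. Hence:

> **(M)** If two symplectic paths starting at the identity satisfy $A_t=A'_tN_t$, and all eigenvalues of every $N_t$ are real and positive, then $|\Delta(A)-\Delta(A')|\le D$.

A **boundary loop** of $H$ is a pair $(x,\sigma)\in B\times\mathbb R$ with $\psi^\sigma\phi^1_H(x)=x$. It traces the Hamiltonian arc from $x$, followed by a Reeb arc of time $\sigma$. Its action is $\mathcal A_H(x)+\sigma$. If it is contractible in $W$, its mean index is that of the path $d\phi_H^t(x)$ followed by $d\psi^{t\sigma}d\phi_H^1(x)$, trivialized over a capping disc.

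Call a boundary loop **admissible** if it is contractible and $|\Delta|\le2n+D$. Admissible loops form a closed subset of $B\times\mathbb R$.

**Lemma 8.**

*(i) $c_1(H)$ is the action of a contractible interior fixed point, or of an admissible boundary loop with $\sigma\ge0$.*

*(ii) If $H|_B=0$ and $c(H)>0$, then $c(H)$ is the action of a contractible interior fixed point, or of an admissible boundary loop with $\sigma\le0$.*

*Proof.* Fix a compactly supported $C^2$ extension $\widetilde H$ of $H$. Let $u=u(r)$ be smooth and vanish on $W$. Consider a 1-periodic orbit of $u*\widetilde H$ starting at $x$. If $x\in W$, it is an orbit of $H$. If $r=r(x)\ge1$ and $\sigma=u'(r)$, then $\psi^\sigma\phi^1_{\widetilde H}(x)=x$, and the action is
$$\mathcal A_{\widetilde H}(x)+r\sigma-u(r). \tag{7}$$

*A limiting argument.* Let $x_j$ be starting points of contractible 1-periodic orbits of $u_j*\widetilde H$ with $|\Delta|\le2n$.

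If infinitely many $x_j$ lie in $W$, a subsequence converges to a contractible fixed point of $\phi^1_H$. This point is interior, or it is an admissible loop with $\sigma=0$. The actions converge.

Suppose instead that $r_j=r(x_j)>1$ tends to $1$, that $\sigma_j=u_j'(r_j)$ is bounded, and that $u_j(r_j)\to0$. A subsequence of $(x_j,\sigma_j)$ converges to a contractible boundary loop, and the actions converge by (7). On the level $r_j$,
$$d\phi^t_{u_j}=d\psi^{t\sigma_j}\circ\big(\mathrm{id}+t\,u_j''(r_j)\,R\otimes dr\big).$$
The second factor is unipotent. By (M), omitting it changes the mean index by at most $D$, however large $u_j''$ is. The paths with this factor omitted converge to the path of the limiting loop. So that loop is admissible.

*Proof of (i).* Let $w_j$ be walls at $1$. On $B$ we have $dH_t(R)=-dr(X_{H_t})=0$, so $H_t|_B$ is Reeb-invariant. Therefore Lemma 6 applies to $E_{j,t}=\widetilde H_t\circ\phi_{w_j}^{-t}$ and gives
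$$c(w_j*\widetilde H)=c(w_j\#\widetilde H)\longrightarrow c_1(H). \tag{8}$$

Let $x_j$ be carriers for $w_j*\widetilde H$. Their actions are bounded, so they lie in $W_{R_j}$ for large $j$. If they lie outside $W$, then (6), (7) and the boundedness of $\mathcal A_{\widetilde H}$ show that $\sigma_j\ge0$ is bounded. Since $b_j\to\infty$, this forces $r_j\le1+1/j$, and then $0\le w_j(r_j)\le\sigma_j/j$. The limiting argument applies.

*Proof of (ii).* Let $\chi$ be a cutoff function equal to $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put $\widetilde H_j=\chi(j(r-1))\widetilde H$. Since $\widetilde H=O(|r-1|)$ near $B$, the $\widetilde H_j$ are bounded in $C^1$ and converge uniformly to the zero extension of $H$. Choose $M$ with $|\mathcal A_{\widetilde H_j}|\le M$ for all $j$.

Choose smooth functions $v_j(r)$ with $-(M+1)\le v_j'\le0$ such that:

- $v_j=0$ on $W$;
- $v_j'=-(M+1)$ on $[1+j^{-2},1+j^{-1}]$;
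- $v_j$ is constant for $r\ge1+2/j$.

Then $v_j\to0$ uniformly, so $c(v_j*\widetilde H_j)\to c(H)>0$.

Apply (7) with $\widetilde H_j$ in place of $\widetilde H$. An orbit starting in $\{1+j^{-2}\le r\le1+j^{-1}\}$ has action at most $-1+o(1)$. An orbit starting in $\{r\ge1+j^{-1}\}$ has action at most $o(1)$. So for large $j$ the carriers start in $W_{1+j^{-2}}$.

The field $X_{\widetilde H}$ is $C^1$ and tangent to $B$. By Gronwall's inequality, its trajectories from $W_{1+j^{-2}}$ stay in $W_{1+Cj^{-2}}$ for a fixed $C$. Near this set $\widetilde H_j=\widetilde H$ when $j$ is large. So the carriers are orbits of $v_j*\widetilde H$, and the limiting argument applies with $\sigma_j\le0$. ∎

**Lemma 9.** *Let $H$ generate a twist map. Let $(x,\sigma)$ be an admissible boundary loop of $H^{*k}$ with $T:=S_k(x)+\sigma>0$. Then $x$ lies on an orbit $\gamma\in\mathcal P_T$ of period $T$, and*
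$$\sigma\ge0\ \Rightarrow\ k\rho(\gamma)\le T,\qquad\qquad \sigma\le0\ \Rightarrow\ k\rho(\gamma)\ge T .$$
*If $H|_B=0$, the action of any boundary loop $(x,\sigma)$ of $H^{*k}$ is $S_k(x)+\sigma$.*

*Proof.* The action formula holds because $\lambda(X_{H_t})=h_t$ on $B$. We have $\psi^T(x)=x$, and the boundary loop is homotopic, within the Reeb trajectory, to the closed orbit $\gamma$ of period $T$. So $\gamma$ is contractible.

Let $\Phi_t$ be the isotopy of $H^{*k}$ followed by the Reeb flow up to time $\sigma$. On $B$ it has the form $\Phi_t(y)=\psi^{\theta_t(y)}(y)$, with $\theta_t$ of class $C^1$. Put
$$N_t=\big(d\psi^{\theta_t(x)}\big)^{-1}d\Phi_t(x).$$
For $v\in T_xB$ we have $N_tv=v+d\theta_t(v)R$. Since $N_t$ is symplectic, its eigenvalues are among $1$, $\mu_t$ and $\mu_t^{-1}$, where $\mu_t=1+d\theta_t(R)$. As $\mu_0=1$ and $\mu_t\ne0$, they are positive. By (M), $|\Delta(\gamma)|\le2n+2D$.

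Finally, $f(q)=q+S_1(\psi^qx)$ is the time-one map of $\dot q=h_t(\psi^qx)$. It is increasing, commutes with translation by $T$, and satisfies $f^i(0)=S_i(x)$ for all $i$. If $\sigma\ge0$, then $f^k(0)\le T$. Hence $f^{km}(0)\le mT$ for all $m$, and $k\rho(\gamma)\le T$. The case $\sigma\le0$ is symmetric. ∎

## 4. Two consequences of Lemma 4

**Proposition 10.** *Let $H$ be $C^2$ on $W$ with $X_{H_t}$ tangent to $B$, and let $\phi_H^1$ have finitely many interior fixed points. For every sufficiently large missing prime $p$, the number $c_1(H^{*p})$ is the action of an admissible boundary loop of $H^{*p}$ with $\sigma\ge0$.*

*Proof.* Put $P=H^{*p}$ and $a=c_1(P)$. The actions of admissible boundary loops of $P$ with $\sigma\ge0$ form a closed set $\Lambda$. Suppose $a\notin\Lambda$. By Lemma 8(i), $a\in p\Sigma$. By $(*)$, $a=p\zeta(H)$ if $p$ is large.

Choose $F\in C_c^\infty(\operatorname{int}W)$ equal to $1$ near the interior fixed points and supported in a $1$-small set. Put $a(\varepsilon)=c_1(\varepsilon F*P)$.

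Let $\widetilde P$ and $w_j$ be as in (8), and put $K_j=w_j\#\widetilde P$. This is an extension of $P$. The flows of $F$ and $w_j$ have disjoint supports, so they commute. Applying (8) to $\varepsilon F*P$ gives
$$c(\varepsilon F*K_j)=c(w_j*\varepsilon F*\widetilde P)\longrightarrow a(\varepsilon). \tag{9}$$
In particular, $a(\varepsilon)$ is Lipschitz and $a(0)=a$.

The Hamiltonians $\varepsilon F*P$ and $P$ have the same boundary loops, with the same actions and indices. By Lemmas 7 and 8(i), for small $\varepsilon$,
$$a(\varepsilon)\in(p\Sigma-\varepsilon)\cup\Lambda .$$
Since $\Lambda$ is closed, $a\notin\Lambda$ and $\Sigma$ is finite, continuity gives $a(\varepsilon)=a-\varepsilon$ for small $\varepsilon>0$. Fix such an $\varepsilon$.

By (4),
$$c_1(P^{*m})\le c(K_j^{*m})\le1+m\,c(\varepsilon F*K_j).$$
Let $j\to\infty$ using (9), divide by $m$, and let $m\to\infty$. We get $p\zeta(H)\le a-\varepsilon$, which contradicts $a=p\zeta(H)$. ∎

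The next proposition makes no assumption about fixed points on $B$.

**Proposition 11.** *Let $H$ generate a twist map with finitely many contractible interior fixed points, and let $H|_B=0$. If $c(H)>0$, then $\hat c(H)<c(H)$.*

*Proof.* Put $a=c(H)$ and $M=\max|H|$. Let $Z$ be the set of contractible interior fixed points. Choose $F\in C_c^\infty(\operatorname{int}W)$ with $F\ge0$ and $F=M$ on $Z$, supported in an $a/2$-small set.

Put $L=F\#H$. Then $L\ge-M$ everywhere, $L\ge0$ on $Z$, and $L=0$ outside $\operatorname{int}W$. Hence
$$Q=\{x:\inf_tL_t(x)\le-a/4\}$$
is a compact subset of $\operatorname{int}W\setminus Z$. Choose $G\in C_c^\infty(\operatorname{int}W\setminus Z)$ with $G\le0$ and $G=-M$ on $Q$. Then
$$G\le L_t+a/4\qquad\text{on }\widehat W,\text{ for all }t. \tag{10}$$

For small $\varepsilon$, the number $c(\varepsilon G*H)$ is positive. Apply Lemma 7 with $\kappa=0$, together with Lemmas 8(ii) and 9. They show that this number lies in
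$$\mathcal A_H(Z)\cup\operatorname{Spec}(\alpha).$$
This set is nowhere dense and independent of $\varepsilon$. By continuity, $c(\varepsilon G*H)=a$ for small $\varepsilon$. Taking $\varepsilon=1/m$ with $m$ large, (3) gives
$$c(G*H^{*m})\le m\,c\big(\tfrac1mG*H\big)=ma.$$

Now use (S2), then (S1) with (10):
$$
\begin{aligned}
c(H^{*(m+1)})&\le c(-F)+c(F*H*H^{*m})\\
&\le \tfrac a2+c(L*H^{*m})\\
&\le\tfrac{3a}4+c(G*H^{*m})\ \le\ \big(m+\tfrac34\big)a .
\end{aligned}
$$
Therefore $\hat c(H)\le c(H^{*(m+1)})/(m+1)<a$. ∎

## 5. Proof of Theorems 1 and 2

**Proof of Theorem 1.** Suppose that infinitely many primes are missing. Below, $p$ runs through the large missing primes. We show that each of (a)–(d) fails.

*Case (a).* Proposition 10 gives an admissible loop $(x_p,\sigma_p)$ of $H^{*p}$ with $\sigma_p\ge0$. By Lemma 9 it determines an orbit $\gamma_p^-\in\mathcal P_{T_p^-}$ of period
$$T_p^-=S_p(x_p)+\sigma_p\ \ge\ p\min S_1\longrightarrow\infty .$$
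So no $\mathcal P_T$ is empty.

From now on $H|_B=0$. Then $T_p^-=c_1(H^{*p})$ and $\rho(\gamma_p^-)\le T_p^-/p$. Letting $p\to\infty$ gives
$$\zeta(H)\ge\min S_1>0,\qquad\inf_{\mathcal P_T}\rho\le\zeta(H)\quad\text{for all }T. \tag{11}$$

*Cases (b) and (c).* We have $c(H^{*p})\ge p\,\hat c(H)\ge p\,\zeta(H)>0$. Proposition 11, applied to $H^{*p}$, gives
$$c(H^{*p})>p\,\hat c(H).$$
By $(*)$, $c(H^{*p})\notin p\Sigma$ for large $p$. So Lemmas 8(ii) and 9 give an orbit $\gamma_p^+\in\mathcal P_{T_p^+}$ of period $T_p^+=c(H^{*p})\to\infty$, with
$$\rho(\gamma_p^+)\ \ge\ c(H^{*p})/p\ >\ \zeta(H).$$
Together with (11), this yields
$$\inf_{\mathcal P_T}\rho\ \le\ \zeta(H)\ <\ \sup_{\mathcal P_T}\rho\qquad\text{for every }T.$$
So both (b) and (c) fail.

*Case (d).* Suppose $H$ is autonomous. The orbit of an interior fixed point of $\tau$ consists of interior fixed points. Since there are finitely many, they are all critical points of $H$.

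Let $t=p/q$, with $p$ missing and $q\in\mathbb N$. Such $t$ are dense in $(0,\infty)$, because the missing primes are unbounded. A contractible interior fixed point of $\phi^t_H$ is a contractible fixed point of $\tau^p$. So it is one of these finitely many critical points, and its action for $tH$ lies in $t\Sigma$.

We have $c(tH)/t\to\hat c(H)>0$ as $t\to\infty$, and $\hat c(tH)=t\,\hat c(H)$. For $t=p/q$, Proposition 11 gives $c(tH)>t\,\hat c(H)$. By $(*)$, there is $t_0$ such that $c(tH)\notin t\Sigma$ whenever $t=p/q\ge t_0$. For these $t$, Lemmas 8(ii) and 9 give $c(tH)\in\operatorname{Spec}(\alpha)$.

Since $\operatorname{Spec}(\alpha)$ is closed and $c(tH)$ is continuous, this holds for all $t\ge t_0$. Since $\operatorname{Spec}(\alpha)$ is nowhere dense, $c(tH)$ is constant on $[t_0,\infty)$. This contradicts $\hat c(H)>0$. ∎

**Proof of Theorem 2.** By compactness, all time-$k$ Hamiltonian arcs in $B$ have mean index at least $D+\delta$, for some $\delta>0$. Split a contractible boundary loop of $H^{*p}$ with $\sigma\ge0$ into $\lfloor p/k\rfloor$ such arcs, one shorter Hamiltonian arc, and one Reeb arc.

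By the quasimorphism property, its mean index is at least $\lfloor p/k\rfloor\delta-C$, with $C$ independent of $p$ and of the loop. So for large $p$ no such loop is admissible. By Proposition 10, no large prime is missing. ∎

## 6. Proof of Theorem 3

Put $\ell(H)=\lim_{s\uparrow r_\infty}c_s(H)$. This is subadditive under concatenation. By (5), the limit $z=\lim\ell(H^{*k})/k$ is finite.

Suppose that $p$ is a large missing prime, and put $P=H^{*p}$. Then $P$ also satisfies (2). Choose $F\in C_c^\infty(\Omega)$ with $F\ge0$, equal to $1$ near the fixed points of $\phi^1_H$, and supported in a $1$-small set. Fix $\varepsilon_0>0$ such that Lemma 7 applies to $\varepsilon F*P$ for $0\le\varepsilon\le\varepsilon_0$.

By (2), there are $\beta\in\mathbb R$ and $r_0<r_\infty$ such that $\operatorname{supp}F\subset\operatorname{int}W_{r_0}$ and
$$-\int_0^1\inf_\Omega P_t\,dt\ <\ \beta\ \le\ r\partial_rP_t-P_t\qquad\text{for }r\ge r_0 .$$
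Uniqueness of trajectories implies continuous dependence on initial conditions. So there is $r_1<r_\infty$ such that every trajectory of $P$ on $[0,1]$ that meets $W_{r_0}$ stays in $W_{r_1}$.

Fix $r_1<s<s'<r_\infty$. Let $\widetilde P$ be a compactly supported $C^1$ Hamiltonian equal to $P$ on $W_{s'}$. Let $w_j$ be walls at $s$, and put $K_j=\widetilde P+w_j$. By Lemma 6 and (5),
$$c(K_j)\longrightarrow c_s(P)<\beta .$$

For large $j$ we have $r\partial_rK_j-K_j\ge\beta$ on $\{r_0\le r\le R_j\}$. Indeed, by (6) the wall contributes a non-negative amount for $r\le s'$, and at least $sb_j$ for $s'\le r\le R_j$.

So for large $j$ and $0\le\varepsilon\le\varepsilon_0$, each contractible 1-periodic orbit of $\varepsilon F*K_j$ is of one of three kinds.

1. It meets $W_{r_0}$. Since the flow of $F$ preserves $W_{r_0}$, its $K_j$-part meets $W_{r_0}$, and so is a trajectory of $P$. By Lemma 7, the action lies in $p\Sigma-\varepsilon$.
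2. It lies in $\{r_0<r\le R_j\}$. Its action is at least $\beta$.
3. It lies on a level $r>R_j$. Its action is at most $-j$.

By (S1), $c(K_j)-\varepsilon_0\max F\le c(\varepsilon F*K_j)\le c(K_j)$. So for large $j$ the carriers are of the first kind. By continuity in $\varepsilon$,
$$c(K_j)\in p\Sigma,\qquad c(\varepsilon_0F*K_j)=c(K_j)-\varepsilon_0 .$$

The first relation gives $c_s(P)\in p\Sigma$, and hence $\ell(P)\in p\Sigma$. By $(*)$, $\ell(P)=pz$.

The second relation and (4) give
$$c_s(P^{*m})\le c(K_j^{*m})\le1+m\big(c(K_j)-\varepsilon_0\big).$$
Here $\varepsilon_0$ is independent of $j$ and $s$. Let $j\to\infty$ and then $s\uparrow r_\infty$ to get
$$\ell(P^{*m})\le1+m(pz-\varepsilon_0).$$
Dividing by $m$ and letting $m\to\infty$ gives $pz\le pz-\varepsilon_0$, a contradiction. ∎
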